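\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\aux}{\mathrm{a}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\per}{\mathop{\mathrm{per}}}

\begin{document}

\title{Exact two-photon quantum gate operations using an uncalibrated photonic bus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiabatic gates on a photonic bus tolerate changes of length, but not errors in coupling ratios or propagation constants. We show that a passive device of finite length can convert such systematic errors entirely into photon loss. The couplings, propagation constants and absorption may be arbitrary unknown functions of waveguide position, provided that each waveguide can be decoupled from the bus and that one has a mirror-symmetric response. Up to a scalar and a fixed normalisation of the modes, a transfer matrix can then be realised exactly if and only if it is proportional to a rational matrix. Its efficiency in the absence of errors can approach the limit set by unitarity. We obtain a coincidence-basis controlled-Z gate whose fidelity is exactly one for all these errors and whose error-free success probability is the optimal $1/9$, together with a heralded version approaching $2/27$. All results are analytical.
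\end{abstract}

\section{Introduction}

Linear optical quantum gates depend on cancellations between multi-photon amplitudes, and so inherit every error in the interferometer that produces them. Hope, Nguyen, Mitchell and Greentree \cite{Hope} proposed to reduce this sensitivity by coupling waveguides to a common slab mode and applying the geometric method of Unanyan, Shore and Bergmann (USB) \cite{USB}. They designed Hadamard and 1/3:2/3 beamsplitters, and combined five beamsplitters into the coincidence-basis CNOT gate of Ralph \textit{et al.} \cite{Ralph,HT}. These gates are insensitive to the device length and to the overall coupling strength. They still require the correct ratio of couplings, equal propagation constants and the adiabatic limit. Related holonomic gates in star-shaped waveguide networks have since been developed \cite{Pinske,Neef,Danieli}.

Several methods address the errors that remain. Programmable meshes can compensate for imperfect couplers, but must be tuned \cite{Miller,Hamerly}. Composite segmented couplers suppress correlated fabrication errors passively \cite{Kyoseva,Kaplan}, and have improved the fidelity of an integrated CNOT gate \cite{Piasetzky}. For a geometrically equivalent Majorana junction, suitable control paths suppress smooth systematic errors exponentially \cite{Karzig}. Unitary averaging trades errors for heralded loss by interfering redundant copies of a circuit \cite{Marshman1,Marshman2}, although an error shared by all copies survives the average. The passive methods in general leave a residual error. To our knowledge, none gives an entangling gate that is exact over a continuous range of unknown couplings and detunings.

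Here we show that the bus allows such gates. We call a particular set of unknown parameters a \emph{chip}, and the error-free set the \emph{nominal} chip. Our main result is that for every non-zero rational square matrix $M$, and every rational $\rho\geq\|M\|^2$, one fixed device of finite length has the transfer matrix
\begin{equation}
S=\lambda\,GMG^{-1}\quad\mbox{on every chip},\qquad |\lambda|^2=1/\rho\quad\mbox{on the nominal chip}.
\label{eq:main}
\end{equation}
The norm is the largest singular value, and the class of chips is specified in section~\ref{sec:model}. The errors enter only through the scalar $\lambda$ and a diagonal matrix $G$. This matrix is the same for all gates, and is proportional to the identity on the nominal chip, where passivity requires $|\lambda|\,\|M\|\leq1$. The efficiency is therefore optimal when $\|M\|^2$ is rational, and arbitrarily close to optimal otherwise. Conversely, no device of any length satisfies the first relation in (\ref{eq:main}) with non-zero nominal $\lambda$ unless $M$ is proportional to a rational matrix. For a controlled-Z (CZ) gate $G$ cancels, and the errors affect only the success probability.

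The construction draws on several established ideas. Balancing two paths by giving them the same unknown factors in opposite order is von Neumann's method for obtaining a fair coin from a biased one \cite{vN}, and rationality also limits finite-state versions of that method \cite{MP}. Exact but probabilistic operations on unknown dynamics appear in quantum resetting \cite{Nav,Trillo}, where the remaining apparatus is assumed ideal. We also use averaging over symmetries \cite{VKL}, linear combinations of unitaries \cite{CW,Singh} and oblivious amplitude amplification \cite{BHMT,Berry}. The difficulty here is that the splitters, combiners and routing needed by these methods are themselves all imperfect.

We begin with the error model and the adiabatic passages from which the devices are assembled. We then obtain exact permutations from imperfect transfers, and use them to construct an exact Hadamard gate and to establish (\ref{eq:main}). Three two-photon designs follow: a short CZ gate, CNOT and CZ gates with success probability $1/9$, and a heralded gate. Finally, we prove the converse, and show that the loss, the matrix $G$ and the mirror symmetry cannot simply be dispensed with.

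\section{Adiabatic evolution with an uncalibrated bus}\label{sec:model}

Consider $N$ data waveguides $1,\ldots,N$, a spare waveguide $N+1$ and an auxiliary waveguide $\aux$, all sharing a bus mode $\ket{0}$. The coupling to the bus is controlled by the lateral displacement $x_j(z)$ of waveguide $j$ from its own node of the slab standing wave \cite{Hope,Hope2}. One-photon amplitudes obey $\mathrm{i}\partial_z\ket{\psi}=\mathcal{H}\ket{\psi}$, with
\begin{equation}
\mathcal{H}=\beta_0\ket{0}\bra{0}+\sum_j\Big[\beta_j(x_j)\ket{j}\bra{j}
+\Omega_j(x_j)\big(\ket{0}\bra{j}+\ket{j}\bra{0}\big)\Big].
\label{eq:H}
\end{equation}
Multi-photon amplitudes with no photon lost are permanents of submatrices of the one-photon transfer matrix. Photons are taken to be monochromatic and indistinguishable.

A chip is a choice of the constant $\beta_0$ and of the bounded, piecewise continuous functions $\beta_j$ and $\Omega_j$. They may differ between waveguides, and may be complex to describe absorption. We require only that
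\begin{enumerate}
\item the errors are systematic, so that $\mathcal{H}$ depends on $z$ only through the positions $x_j$;
\item a waveguide at its node is decoupled, $\Omega_j(0)=0$;
\item the auxiliary waveguide has a mirror-symmetric response, $\beta_\aux(-x)=\beta_\aux(x)$ and $\Omega_\aux(-x)=-\Omega_\aux(x)$.
\end{enumerate}
The last condition is natural for a waveguide centred on a symmetric slab with an odd bus mode. On the nominal chip all propagation constants are equal, and are set to zero, while $\Omega_j(x)=\Omega_{\max}\sin\kappa x$. The matrix (\ref{eq:H}) is symmetric on every chip. Reversing a set of trajectories in $z$ therefore transposes its propagator, which is the usual statement of reciprocity.

A device consists of continuous trajectories with finitely many monotone pieces, and finitely many \emph{cuts}. At a cut, a waveguide or the bus ends in an absorber and restarts in the vacuum state. Cuts are the only component that we add to the architecture of \cite{Hope}. The input and output ports are the first $n$ data waveguides at the two ends of the device.

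All our passages use the sine/cosine coupling scheme, whose exact solution is well known \cite{CH}. On the nominal chip, let an occupied mode $\ket{u}$ and an empty mode $\ket{v}$ have couplings $\Omega\sin\vartheta$ and $\Omega\cos\vartheta$, where $\vartheta=wz$. Write $c_D$, $c_B$ and $c_0$ for the amplitudes of the dark state $\cos\vartheta\ket{u}-\sin\vartheta\ket{v}$, the bright state $\sin\vartheta\ket{u}+\cos\vartheta\ket{v}$ and the bus. Then
\begin{equation}
c_D'=-wc_B,\qquad c_B'=wc_D-\mathrm{i}\Omega c_0,\qquad c_0'=-\mathrm{i}\Omega c_B,
\end{equation}
so that $c_D=(\Omega^2+w^2\cos\Lambda z)/\Lambda^2$ with $\Lambda^2=\Omega^2+w^2$. We choose $\Lambda=4\nu w$ for a positive integer $\nu$. This gives $c_D=1$ at both $\vartheta=\pi/2$ and $\vartheta=\pi$, and a bus population of at most $1/(4\nu^2)$. Before and after the sweep, the one non-zero coupling is ramped from or to zero. It belongs to an empty waveguide, so the ramps have no nominal effect.

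We need four kinds of segment. Each begins and ends with all waveguides at their nodes, and all are padded to the same length $\ell$. After each segment we cut the bus and every waveguide that is meant to be empty. On an arbitrary chip the segments act as follows.

A \emph{wait} leaves all waveguides at their nodes and multiplies the amplitude in waveguide $j$ by $d_j=\exp[-\mathrm{i}\beta_j(0)\ell]$. The same factor applies to any waveguide that takes no part in another segment. We divide the matrix of every segment by the common scalar $d_\aux$, so that from now on $d_\aux=1$.

A \emph{store} moves light from $\aux$ to an empty waveguide $j$ by a sweep to $\vartheta=\pi/2$. It has an unknown amplitude $t_j$, with nominal value $-1$. By condition (iii), the mirrored store, in which $x_\aux(z)$ is replaced by $-x_\aux(z)$, has amplitude exactly $-t_j$. We exclude chips on which some $t_j$ is zero.

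A \emph{load} is a store reversed in $z$. It moves light from $j$ to $\aux$ with the same amplitude $t_j$.

A \emph{mixer} is a USB passage, that is, a sweep to $\vartheta=\pi$ with $\ket{u}=\sin(\theta/2)\ket{1}-\cos(\theta/2)\ket{2}$ and $\ket{v}=\ket{\aux}$. Nominally it reverses the sign of $\ket{u}$, and so acts on waveguides 1 and 2 as
\begin{equation}
R(\theta)=\left[\begin{array}{cc}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{array}\right].
\end{equation}
The Hadamard gate is $H=R(\pi/4)$. On other chips a mixer is an unknown complex $2\times2$ matrix, about which we assume nothing. It may also be reversed in $z$.

\section{Exact adiabatic routing}\label{sec:routing}

We write the physical amplitude in waveguide $j$ as $t_j\psi_j$, and that in the auxiliary waveguide as $\psi_\aux$. This defines the matrix $G=\mathrm{diag}(t_1,\ldots,t_n)$ in (\ref{eq:main}), and we now work with the amplitudes $\psi$. In this frame a store has the factor $1$, a mirrored store $-1$, a load $t_j^2$ and a wait $d_j$. We call any product of integer powers of $-1$, the $d_j$ and the $t_j^2$ a \emph{unit}.

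Give each of the $N$ data amplitudes a label that follows it through the device. A \emph{route} is a sequence of loads, stores and waits that starts and ends with the labels in waveguides $1,\ldots,N$. Its matrix is a permutation with a unit in each non-zero position. The exponents in these units can be read from the route, and do not depend on the chip. Any two labels can be exchanged in six segments using the spare waveguide, so every permutation occurs.

Up to scalar factors, the matrices of routes form a group. Indeed, given a route $L$, choose a route $L'$ such that $LL'$ permutes the labels in a single cycle of length $N$. In $(LL')^N$ each label traverses every step of that cycle once, and so all labels acquire the same factor. Hence
\begin{equation}
L^{-1}\propto L'(LL')^{N-1}.
\label{eq:inverse}
\end{equation}

Now fix a label $k$ and a waveguide $j\leq N+1$. Let $E(u)$ multiply label $k$ by $u$ and leave the others unchanged. Choose a route $L$ that returns every label to its starting place, and that at some plane has label $k$ in waveguide $j$ and the auxiliary waveguide empty. Let $\Delta$ be the diagonal matrix of the waiting factors of the other labels at that plane, with $\Delta_{kk}=1$. Inserting extra segments there, with all loads and stores acting on waveguide $j$, gives four new routes:
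\begin{equation}
\begin{array}{ll}
\mbox{load, store:}&L_1=L\Delta^2E(t_j^2),\\
\mbox{load, wait, store:}&L_2=L\Delta^3E(t_j^2),\\
\mbox{load, mirrored store:}&L_3=L\Delta^2E(-t_j^2),\\
\mbox{wait:}&L_4=L\Delta E(d_j).
\end{array}
\end{equation}
The group contains $\Delta=L_1^{-1}L_2$, and therefore also $E(t_j^2)$, $E(-1)$ and $E(d_j)$. As $j$ and $k$ were arbitrary, it contains every diagonal matrix of units. We can thus cancel the unwanted factors in any route, and realise \emph{every signed permutation matrix exactly}, up to a common scalar. Equation~(\ref{eq:inverse}) is nested only a fixed number of times, so the number of segments required is polynomial in $N$.

The same corrections remove the waiting factors of the waveguides that take no part in a mixer. Let $B$ be the matrix of a mixer in our frame. With $G$ restricted to waveguides 1 and 2, its physical matrix is $GBG^{-1}$, so the reversed mixer has the frame matrix $G^{-2}B\tp G^2$. Since $G^2$ consists of units, this can be corrected to $B\tp$. Exact permutations then bring any pair of labels to waveguides 1 and 2 and return them afterwards. Every use of a given mixer therefore involves the same unknown matrix.

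We say that a matrix $U$, which may depend on the chip, is \emph{available} if a fixed sequence of segments acts as $c\,(U\oplus I)$ on every chip. Here $U$ acts on chosen labels, $c\neq0$, and $|c|=1$ on the nominal chip. Additional labels may be used if they start and finish empty. We have shown that signed permutations, cuts, and $B$ and $B\tp$ for every mixer are available. Products and direct sums of available matrices are again available.

\section{Exact-ratio beamsplitters}\label{sec:splitters}

Denote the matrix of the nominal Hadamard mixer by
\begin{equation}
B=\left[\begin{array}{cc}p&q\\ r&s\end{array}\right].
\end{equation}
Suppose that $U_1$ and $U_2$ are available matrices of the same size. Splitting each input against an empty mode with $B$ takes $\psi$ to $(p\psi,r\psi)$. We apply $U_1$ and $U_2$ to the two arms and exchange them, obtaining $(rU_2\psi,pU_1\psi)$. We then recombine with $B\tp$, whose first row is $(p,r)$, and cut the second output. This makes
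\begin{equation}
pr\,(U_1+U_2)
\label{eq:sum}
\end{equation}
available. The two weights are equal on every chip, and nominally $pr=1/2$.

The Hadamard matrix satisfies $XHZ=ZHX=H$, where $X$ and $Z$ are Pauli matrices and hence signed permutations. We impose these two symmetries in turn using (\ref{eq:sum}):
\begin{eqnarray}
B_1=pr\,(B+XBZ)=pr\left[\begin{array}{cc}p+r&q-s\\ p+r&s-q\end{array}\right],\\
B_2=pr\,(B_1+ZB_1X)=hH,\qquad h=\sqrt2\,(pr)^2(p+q+r-s).
\label{eq:had}
\end{eqnarray}
Thus $hH$ is available, with $h=1$ on the nominal chip. The matrix $B_1$ uses 6 mixers and $B_2$ uses 16.

We now establish (\ref{eq:main}) for a general rational $n\times n$ matrix $M$. We first embed a small multiple of $M$ in an exactly known orthogonal matrix, and then amplify it.

The matrix $\rho I-M\tp M$ is rational and positive semidefinite. Completing squares writes it as $\sum_i\delta_iy_iy_i\tp$, with rational vectors $y_i$ and positive rational $\delta_i$. Each $\delta_i$ is a sum of rational squares, since $a/b$ is the sum of $ab$ copies of $1/b^2$. Hence $\rho I-M\tp M=Y\tp Y$ for a rational matrix $Y$. Placing $M$ above $Y$ gives a rational $m\times n$ matrix $V$ with $V\tp V=\rho I$. Choose a positive integer $g$ that clears its denominators, and extend $V$ by zero columns to a square matrix $\tilde V$.

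A matrix whose only non-zero entry is $\pm2$ is the sum of two signed permutations, chosen to agree at that entry and to cancel elsewhere. After adding pairs $I,-I$, we can therefore write $2g\tilde V=P_1+\cdots+P_{2^k}$ with signed permutations $P_i$. We take $k$ large enough that $\alpha=2^{1-k}g\sqrt\rho<1$. The matrix
\begin{equation}
D=(H^{\otimes k}\otimes I_m)\,(P_1\oplus\cdots\oplus P_{2^k})\,(H^{\otimes k}\otimes I_m)
\end{equation}
is real and orthogonal, and its leading $m\times m$ block is $2^{1-k}g\tilde V$. It contains $2k$ layers of Hadamard gates, each covering all $2^km$ modes. By (\ref{eq:had}), both $h^{2k}D$ and $h^{2k}D\tp$ are available.

Let $J$ embed the inputs in the first $n$ modes, let $\Pi_{\rm in}=JJ\tp$, and let $\Pi_{\rm out}$ project on the first $m$ modes. Then $\Pi_{\rm out}DJ=\alpha O$, where the isometry $O$ is $V/\sqrt\rho$ extended by zero rows. Put $\bar\alpha=\sqrt{1-\alpha^2}$, and define
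\begin{equation}
O_\perp=(I-\Pi_{\rm out})DJ/\bar\alpha,\qquad J_\perp=D\tp(\bar\alpha O-\alpha O_\perp).
\end{equation}
Orthogonality of $D$ gives $O_\perp\tp O_\perp=I$, and then
\begin{equation}
\begin{array}{ll}
DJ=\alpha O+\bar\alpha O_\perp,\qquad&DJ_\perp=\bar\alpha O-\alpha O_\perp,\\
D\tp O=\alpha J+\bar\alpha J_\perp,&D\tp O_\perp=\bar\alpha J-\alpha J_\perp.
\end{array}
\label{eq:planes}
\end{equation}
Moreover $\Pi_{\rm out}O_\perp=0$ and $J\tp J_\perp=(\alpha O+\bar\alpha O_\perp)\tp(\bar\alpha O-\alpha O_\perp)=0$, so that $\Pi_{\rm in}J_\perp=0$. These are the usual relations of oblivious amplitude amplification \cite{Berry}.

Take two copies of these modes, indexed by unit vectors $e_1$ and $e_2$. Let $B'$ be the unknown matrix of a second mixer, with nominal value $R(\theta')$, and set
\begin{equation}
U=B'\otimes D,\qquad Z_{\rm in,out}=2e_1e_1\tp\otimes\Pi_{\rm in,out}-I.
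\end{equation}
The matrices $Z_{\rm in,out}$ are diagonal with entries $\pm1$. Our device applies
\begin{equation}
(UZ_{\rm in}U\tp Z_{\rm out})^\mu\,U
\label{eq:amp}
\end{equation}
to the input $e_1\otimes J$, with a common factor that is a power of $h$. By (\ref{eq:planes}), after each factor the map from the inputs has the form $u\otimes J+v\otimes J_\perp$ or $u\otimes O+v\otimes O_\perp$, with $u,v\in\mathbb{C}^2$. This holds \emph{whatever the matrix $B'$ may be}. Keeping the first $m$ modes of the first copy therefore leaves a scalar multiple of $O$, and keeping only the first $n$ leaves a scalar multiple of $M$. In physical amplitudes, $S=\lambda GMG^{-1}$.

It remains to choose $\mu$ and $\theta'$. Take $\mu$ large enough that $\sin\gamma\leq\alpha$ for $\gamma=\pi/(4\mu+2)$, and set $\alpha\cos\theta'=\sin\gamma$. On the nominal chip $U$ is orthogonal, so (\ref{eq:planes}) applies to $U$ itself with $\sin\gamma$ in place of $\alpha$. In the resulting two-dimensional output plane, $Z_{\rm out}$ and $UZ_{\rm in}U\tp$ are reflections whose axes differ by $\pi/2-\gamma$. The amplitude of $O$ after $\mu$ rounds is then $\pm\sin[(2\mu+1)\gamma]=\pm1$. Hence $|\lambda|^2=1/\rho$, which completes the proof of (\ref{eq:main}).

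The matrix $G$ cancels between consecutive gates on the same waveguides. In a complete circuit with a Fock-state input it affects only the overall rate and the relative detection efficiencies of the outputs. For the diagonal two-qubit gates below it has no effect at all.

\section{Two-photon operation}\label{sec:short}

A short design shows how an unknown mixer can produce an exact two-photon cancellation. Let the control photon occupy modes C$_0$ and C$_1$, and the target photon modes T$_0$ and T$_1$. In the coincidence basis we retain events with one photon in each pair.

Split each of C$_1$ and T$_1$ into two branches, with weights $p$ and $r$. Form each of the two outputs with a combiner having the same weights. Connect the $p$ branch of each input to the $r$ port of its own combiner, and its $r$ branch to the $p$ port of the other. All four paths then have the weight $pr$.

One mixer followed by a cut supplies a factor $p$ or $r$, and (\ref{eq:sum}) supplies $2pr$. We insert $p$ on the path from C$_1$ to C$_1$, $-r$ on the path from T$_1$ to T$_1$, and $2pr$ on the path from T$_1$ to C$_1$. The matrix on (C$_1$,T$_1$) becomes
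\begin{equation}
pr\left[\begin{array}{cc}p&2pr\\ 1&-r\end{array}\right],
\end{equation}
whose permanent is $(pr)^3$. We multiply C$_0$ by $p^2r$ and T$_0$ by $-pr^2$, using three mixers each. The other three logical states then have the amplitude $-(pr)^3$, and there are no other coincidence amplitudes. Up to the common routing scalar, the gate is
\begin{equation}
-(pr)^3\,\mathrm{diag}(1,1,1,-1).
\end{equation}

Every non-zero amplitude has the same waveguides occupied at the input and the output, so the factors from $G$ and $G^{-1}$ cancel. The physical gate is thus exactly CZ on every chip for which it transmits at all. It uses 14 mixers and has nominal success probability $(pr)^6=1/64$.

\section{CNOT operation}\label{sec:cnot}

The full success probability can be recovered. In the basis (C$_0$,C$_1$,T$_0$,T$_1$), the circuit of Ralph \textit{et al.} \cite{Ralph} has the transfer matrix $M/\sqrt3$, with $M$ as follows:
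\begin{equation}
M=\left[\begin{array}{rrrr}1&0&0&0\\0&-1&1&1\\0&1&1&0\\0&1&0&1\end{array}\right],\qquad
W=\left[\begin{array}{rrrr}-1&1&1&0\\1&1&0&1\\1&0&1&-1\\0&1&-1&-1\end{array}\right].
\end{equation}
We use $W$ below. When the control is in C$_0$, the coincidence amplitudes leave the target unchanged. When it is in C$_1$, the amplitude for an unchanged target is $-1+1=0$ and that for a flipped target is 1. The eigenvalues of $M\tp M$ are $3,3,1,1$. Equation~(\ref{eq:main}) with $\rho=3$ therefore gives an exact CNOT gate in our frame, with nominal success probability $|\lambda|^4=1/9$.

This device can be written out explicitly. We have $W\tp W=3I$. The lower $3\times3$ block of $M$ is the leading block of $W$, and $M_{11}=W_{22}$. Two copies of a device for $\lambda W$, with their unused ports empty or cut, therefore give $\lambda M$. Let $P$ be antidiagonal, with entries $1,-1,1,-1$ from top to bottom. The matrices $W\pm P$ have entries $\pm1$ and orthogonal rows, so $Q_\pm=(W\pm P)/2$ each equal $H\otimes H$ up to signed permutations of rows and columns. We may take
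\begin{equation}
D=(H\otimes I_4)(Q_+\oplus Q_-)(H\otimes I_4),
\end{equation}
which consists of four complete layers of Hadamard gates and has the leading block $W/2$. Thus $\alpha=\sqrt3/2$, and one round of (\ref{eq:amp}) suffices with $\cos\theta'=1/\sqrt3$. The second mixer is then the 1/3:2/3 beamsplitter of \cite{Hope}. The matrix $D$ uses $16\times16=256$ mixers, $U$ uses $2\times256+8=520$, and the whole gate uses $2\times3\times520=3120$.

Applying $hH$ to the target modes before and after this device turns CNOT into CZ, with an extra scalar $h^2$. The frame again cancels. We obtain a physical CZ gate with \emph{fidelity exactly one on every chip for which it transmits, and success probability $1/9$ on the nominal chip}.

A post-selected dual-rail CZ gate without ancilla photons cannot exceed the probability $1/9$ \cite{Kieling}, even with perfect components. If real errors proportional to $\epsilon$ are added to the nominal chip, the success probability is analytic in $\epsilon$ and is maximal at $\epsilon=0$. It therefore equals $1/9-O(\epsilon^2)$, with a coefficient that depends on the device. Table~\ref{tab:gates} compares the designs.

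\begin{table}[tb]
\caption{Two-qubit gates on a photonic bus. The mixer counts exclude the routing segments of section~\ref{sec:routing}. Success probabilities are for the nominal chip.}
\label{tab:gates}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Gate&Ancilla photons&Mixers&Success&Exact under errors\\ \hline
CNOT \cite{Hope}&0&5&$1/9$&no\\
CZ, section~\ref{sec:short}&0&14&$1/64$&yes\\
CNOT, section~\ref{sec:cnot}&0&3120&$1/9$&in the frame $G$\\
CZ, section~\ref{sec:cnot}&0&3152&$1/9$&yes\\
CZ, section~\ref{sec:herald}&2&finite&$\to2/27$&yes\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Heralded operation}\label{sec:herald}

Scalable schemes use gates that are heralded by ancilla photons \cite{KLM}. Knill \cite{Knill} found a CZ gate with two such photons and success probability $2/27$. Its matrix is irrational, and rounding the entries would destroy exactness. We show that there are rational matrices arbitrarily close to it that satisfy the gate conditions exactly.

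Let a $4\times4$ matrix $K$ act on the data modes C$_1$, T$_1$ and on two ancilla modes. One photon enters, and one is detected in, each ancilla mode. Divide $K$ into $2\times2$ blocks $K_{\rm dd}$, $K_{\rm da}$, $K_{\rm ad}$ and $K_{\rm aa}$, where the first index refers to the output. Let $\xi=(\xi_1,\xi_2)$ be the row of output creation operators for the data modes, and define
\begin{equation}
\pi_0=\per K_{\rm aa},\qquad F=XK_{\rm aa}\tp XK_{\rm ad}/\pi_0,\qquad \eta=\xi K_{\rm da}.
\end{equation}
Expanding the permanents, the heralded output is $\pi_0$ when both data modes are empty. For one photon in data mode $j$ it is $\pi_0(\xi K_{\rm dd}+\eta F)_j$. These cases are correct if
\begin{equation}
K_{\rm dd}=I-K_{\rm da}F.
\label{eq:one}
\end{equation}
Write $\zeta=\eta F$. With both data modes occupied, the output is then
\begin{equation}
\pi_0\Big[\prod_{j=1}^2(\xi_j-\zeta_j)+(\xi_1-\zeta_1)\zeta_2+(\xi_2-\zeta_2)\zeta_1\Big]
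+\eta_1\eta_2\per K_{\rm ad}.
\end{equation}
The bracket equals $\xi_1\xi_2-\zeta_1\zeta_2$. The output is the required $-\pi_0\xi_1\xi_2$ precisely when
\begin{equation}
f(\eta)\equiv(\eta F)_1(\eta F)_2-\eta_1\eta_2\per K_{\rm ad}/\pi_0=2\xi_1\xi_2.
\label{eq:two}
\end{equation}
The quadratic form $f$ depends only on $K_{\rm ad}$ and $K_{\rm aa}$. Let $f(u,v)=f(u+v)-f(u)-f(v)$ be its polar form. Condition~(\ref{eq:two}) says that the rows $u,v$ of $K_{\rm da}$ satisfy $f(u)=f(v)=0$ and $f(u,v)=2$.

With $k_\pm=(3\pm\sqrt6)^{1/2}$, Knill's orthogonal solution has
\begin{equation}
K_{\rm da}=\frac13\left[\begin{array}{rr}\sqrt2&2\\-2&\sqrt2\end{array}\right],\qquad
K_{\rm ad}=\sqrt2K_{\rm aa}=\frac13\left[\begin{array}{rr}-k_+&k_-\\-k_-&-k_+\end{array}\right],
\end{equation}
and $K_{\rm dd}$ given by (\ref{eq:one}). Here $\pi_0^2=2/27$ and $f(\eta)=\sqrt2(\eta_2^2-\eta_1^2)-\eta_1\eta_2$.

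Choose rational approximations to $K_{\rm aa}$, to the row $u$, and to every entry of $K_{\rm ad}$ except the upper left one. The equation $f(u)=0$ is linear in that remaining entry. At Knill's solution its coefficient is
\begin{equation}
\frac{(uXK_{\rm aa}\tp X)_1(uF)_2-(K_{\rm ad})_{22}u_1u_2}{\pi_0}
=\frac{\sqrt2\,(k_+-\sqrt2k_-)}{27\pi_0}\neq0.
\end{equation}
It therefore has a rational solution, which tends to Knill's value as the approximations improve. Next take a rational approximation $\tilde v$ to the second row, and set
\begin{equation}
v=\frac{2}{f(u,\tilde v)}\left[\tilde v-\frac{f(\tilde v)}{f(u,\tilde v)}\,u\right].
\end{equation}
Since $f(u)=0$, this gives $f(v)=0$ and $f(u,v)=2$. As $f(\tilde v)\to0$ and $f(u,\tilde v)\to2$, the row $v$ also converges. Finally, (\ref{eq:one}) gives a rational $K_{\rm dd}$.

We apply (\ref{eq:main}) to $M=K\oplus I_2$, where the identity acts on C$_0$ and T$_0$. There are always four photons, so the gate is $\lambda^4\pi_0$ times CZ, and $G$ cancels as before. Its nominal success probability is $\pi_0^2/\rho^4$. The limiting matrix is orthogonal, so we may take $\rho\to1$, and this probability approaches $2/27$. On an imperfect chip the herald does not certify that both data photons have survived. Whenever they have, the gate is exact.

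\section{Limits of exact operation}\label{sec:limits}

The restriction to rational matrices is not an artefact of our construction. In this section we allow any devices in the sense of section~\ref{sec:model}. We ask for exactness only on chips whose parameters are real and uniformly close to the nominal ones, which strengthens the conclusions.

Let $\Phi_1$ and $\Phi_2$ be polynomials with integer coefficients in the one-photon amplitudes of finitely many devices on the same chip. We claim that \emph{if $\Phi_1=c\,\Phi_2$ on all chips near the nominal one, with $c$ constant and $\Phi_2$ nominally non-zero, then $c$ is rational}.

Divide the range of each displacement into finitely many short intervals, treating $x=0$ as a separate cell and dividing symmetrically for the auxiliary waveguide. Consider chips whose functions are constant on each cell and obey (ii) and (iii). Let $y$ list their free values, including $\beta_0$. Amplitudes depend continuously on the functions in the uniform norm. For a fine enough division there is thus an open set of real $y$ on which $\Phi_1=c\,\Phi_2$ and $\Phi_2\neq0$.

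Each transfer matrix is now a finite product of cuts and factors $\exp[-\mathrm{i}\ell_m\mathcal{H}_m(y)]$. Every entry of $\mathcal{H}_m(y)$ is zero or, up to sign, a coordinate of $y$. Both $\Phi_i$ are therefore entire functions of $y$, and $\Phi_1=c\,\Phi_2$ holds for all complex $y$.

Let $y_*$ be a point at which all couplings vanish and the modes have distinct integer propagation constants, independent of position. Each $\mathcal{H}_m(y_*)$ is diagonal and non-degenerate. By perturbation theory, the eigenvalues and spectral projectors of $\mathcal{H}_m(y)$ near $y_*$ are convergent power series in $y-y_*$ with rational coefficients. Since $\mathcal{H}_m(\sigma y)=\sigma\mathcal{H}_m(y)$, expanding in these projectors gives
\begin{equation}
\Phi_i(\sigma y)=\sum_\omega\phi_{i,\omega}(y)\,\mathrm{e}^{-\mathrm{i}\sigma\omega(y)}.
\end{equation}
Here $\omega$ runs over finitely many distinct analytic functions, and each $\phi_{i,\omega}$ is a power series with rational coefficients. The lengths $\ell_m$, which may be irrational, appear only in the exponents. For generic $y$ the numbers $\omega(y)$ are distinct, so the exponentials are linearly independent functions of $\sigma$. Hence $\phi_{1,\omega}=c\,\phi_{2,\omega}$ for each $\omega$. Some $\phi_{2,\omega}$ has a non-zero coefficient, and comparing that coefficient proves the claim.

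Suppose now that $S=\lambda GMG^{-1}$ near the nominal chip, with $\lambda$ nominally non-zero. For any $M_{j'k'}\neq0$ we have
\begin{equation}
S_{jk}\,t_kt_{j'}=\frac{M_{jk}}{M_{j'k'}}\,S_{j'k'}\,t_{k'}t_j.
\end{equation}
All ratios of entries of $M$ are therefore rational, which is the converse of (\ref{eq:main}). In particular, the 1/3:2/3 beamsplitter has the amplitude ratio $\sqrt2$ and cannot be made exact in this frame, although the CNOT gate built from it can.

For a diagonal two-qubit gate, write $A_{00},\ldots,A_{11}$ for the four amplitudes, allowing any Fock-state ancillas and any fixed heralding pattern. Apart from a common normalisation these are permanents. A controlled phase $\varphi$ requires
\begin{equation}
A_{00}A_{11}=\mathrm{e}^{\mathrm{i}\varphi}A_{01}A_{10},
\label{eq:phase}
\end{equation}
even if local phases are ignored. The claim forces $\mathrm{e}^{\mathrm{i}\varphi}=\pm1$. Thus CZ is the only entangling controlled-phase gate that can be exact.

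The continuation in $y$ has three further consequences. Firstly, the success probability of an exact CZ gate must depend on the errors. If $|A_{00}|^2$ were constant near the nominal chip, it would be constant for all real $y$. When all couplings vanish, however, $S$ is diagonal and $A_{00}A_{11}=A_{01}A_{10}$, which for a CZ gate forces $A_{00}=0$.

Secondly, some frame $G$ is needed for non-diagonal gates. Reversing the sign of $\Omega_j$ reverses $S_{jk}$ for $k\neq j$ and leaves every $S_{ll}$ unchanged. The ratio $S_{jk}/S_{ll}$ therefore cannot be a non-zero constant.

Thirdly, condition (iii) cannot simply be omitted. Without it, every non-zero entry of $\mathcal{H}_m(y)$ is a coordinate of $y$ with a plus sign. Put $y=\mathrm{i}y'$, with all coordinates of $y'$ positive. Each factor becomes $\exp[\ell_m\mathcal{H}_m(y')]$, whose entries are non-negative, so all permanents are non-negative too. Equation~(\ref{eq:phase}) with $\varphi=\pi$ then forces $A_{00}A_{11}$ to vanish on an open set of $y'$, and hence identically. No exact CZ gate is then possible.

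\section{Conclusions}

We have determined which transfer matrices a photonic bus can realise exactly without calibration. In a frame common to all gates, they are the multiples of rational matrices, and their nominal efficiency can approach the unitarity limit. The resulting CZ gates retain unit fidelity under arbitrary systematic errors in coupling strength, propagation constant and absorption, and do not require the adiabatic limit. Their nominal success probabilities equal $1/9$ in the coincidence basis and approach $2/27$ with two ancilla photons.

These designs establish what is possible in principle, and we have not minimised their size. They are far longer than the five-passage gate of \cite{Hope}, and the loss accumulated by so many segments would be severe on a present-day chip. They also do not correct errors that vary along the propagation direction, residual coupling at the nodes, imperfect cuts or photon distinguishability. Finding the shortest exact gate, particularly with cheaper routing, is the natural next step.

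\section*{References}
\begin{thebibliography}{99}
\bibitem{Hope} Hope A P, Nguyen T G, Mitchell A and Greentree A D 2015 Adiabatic two-photon quantum gate operations using a long-range photonic bus \textit{J. Phys. B} \textbf{48} 055503
\bibitem{USB} Unanyan R G, Shore B W and Bergmann K 1999 \textit{Phys. Rev.} A \textbf{59} 2910
\bibitem{Ralph} Ralph T C, Langford N K, Bell T B and White A G 2002 \textit{Phys. Rev.} A \textbf{65} 062324
\bibitem{HT} Hofmann H F and Takeuchi S 2002 \textit{Phys. Rev.} A \textbf{66} 024308
\bibitem{Pinske} Pinske J, Teuber L and Scheel S 2020 arXiv:2003.03090
\bibitem{Neef} Neef V \textit{et al} 2024 arXiv:2401.04014
\bibitem{Danieli} Danieli C, Brosco V, Conti C and Pilozzi L 2025 arXiv:2512.21101
\bibitem{Miller} Miller D A B 2015 \textit{Optica} \textbf{2} 747
\bibitem{Hamerly} Hamerly R, Bandyopadhyay S and Englund D 2022 \textit{Nat. Commun.} \textbf{13} 6831
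\bibitem{Kyoseva} Kyoseva E, Greener H and Suchowski H 2019 \textit{Phys. Rev.} A \textbf{100} 032333
\bibitem{Kaplan} Kaplan I \textit{et al} 2023 arXiv:2301.00253
\bibitem{Piasetzky} Piasetzky J, Rotem A, Warshavsky Y, Drori Y, Cohen K, Oz Y and Suchowski H 2025 arXiv:2509.25505
\bibitem{Karzig} Karzig T, Oreg Y, Refael G and Freedman M H 2016 \textit{Phys. Rev.} X \textbf{6} 031019
\bibitem{Marshman1} Marshman R J, Lund A P, Rohde P P and Ralph T C 2018 \textit{Phys. Rev.} A \textbf{97} 022324
\bibitem{Marshman2} Marshman R J, Singh D, Ralph T C and Lund A P 2023 arXiv:2304.14637
\bibitem{vN} von Neumann J 1951 \textit{Natl Bur. Stand. Appl. Math. Ser.} \textbf{12} 36
\bibitem{MP} Mossel E and Peres Y 2005 \textit{Combinatorica} \textbf{25} 707
\bibitem{Nav} Navascu\'es M 2018 \textit{Phys. Rev.} X \textbf{8} 031008
\bibitem{Trillo} Trillo D, Dive B and Navascu\'es M 2020 \textit{Quantum} \textbf{4} 374
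\bibitem{VKL} Viola L, Knill E and Lloyd S 1999 \textit{Phys. Rev. Lett.} \textbf{82} 2417
\bibitem{CW} Childs A M and Wiebe N 2012 \textit{Quantum Inf. Comput.} \textbf{12} 901
\bibitem{Singh} Singh D, Marshman R J, Walk N, Eisert J, Ralph T C and Lund A P 2025 arXiv:2505.00102
\bibitem{BHMT} Brassard G, H{\o}yer P, Mosca M and Tapp A 2002 \textit{Contemp. Math.} \textbf{305} 53
\bibitem{Berry} Berry D W, Childs A M, Cleve R, Kothari R and Somma R D 2014 \textit{Proc. 46th ACM Symp. on Theory of Computing} p 283
\bibitem{Hope2} Hope A P, Nguyen T G, Greentree A D and Mitchell A 2013 \textit{Opt. Express} \textbf{21} 22705
\bibitem{CH} Carroll C E and Hioe F T 1990 \textit{Phys. Rev.} A \textbf{42} 1522
\bibitem{Kieling} Kieling K, O'Brien J L and Eisert J 2010 \textit{New J. Phys.} \textbf{12} 013003
\bibitem{KLM} Knill E, Laflamme R and Milburn G J 2001 \textit{Nature} \textbf{409} 46
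\bibitem{Knill} Knill E 2002 \textit{Phys. Rev.} A \textbf{66} 052306 (arXiv:quant-ph/0110144)
\end{thebibliography}

\end{document}
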